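\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\chv}{\chi_{\mathrm{v}}}
\newcommand{\chr}{\chi_{\mathrm{r}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}

\title{The gap between the $\vartheta$-functions of Lov\'asz and Schrijver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schrijver's and Szegedy's variants of the Lov\'asz $\vartheta$-function are obtained by adding sign constraints to a semidefinite program. How much can these constraints change its value? We show that, for both variants, the largest possible ratio on $n$ vertices is $n^{1/2-o(1)}$. In fact, for every $\varepsilon>0$ there are graphs of bounded vector chromatic number whose strict vector chromatic number is at least $n^{1/2-\varepsilon}$. We also show that the union of two vector $k$-colourable graphs can have vector chromatic number $k^{\Omega(\log k)}$, which is best possible.
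\end{abstract}

\section{Introduction}

For a real number $k>1$, a \emph{vector $k$-colouring} of a graph $G$ assigns a unit vector $g(v)$ to each vertex $v$ so that $\langle g(u),g(v)\rangle\le -1/(k-1)$ for every edge $uv$. The colouring is \emph{strict} if equality holds on every edge. It is \emph{rigid} if it is strict and $\langle g(u),g(v)\rangle\ge -1/(k-1)$ for all pairs $u,v$. The least $k$ for which $G$ has a vector $k$-colouring is the \emph{vector chromatic number} $\chv(G)$, introduced by Karger, Motwani and Sudan \cite{KMS}. We write $\chr(G)$ for the least $k$ for which $G$ has a rigid one. For graphs without edges, both parameters are defined to be $1$.

Strict colourings lead to the $\vartheta$-function of Lov\'asz \cite{L}. An \emph{orthonormal representation} of $G$ is an assignment of unit vectors to its vertices in which distinct non-adjacent vertices get orthogonal vectors. We need three descriptions of $\vartheta$. The first two are from \cite{L} and the third is from \cite{KMS}.

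\begin{definition}\label{def}
The $\vartheta$-function is determined by any one of the following statements.
\begin{enumerate}
\item $\vartheta(\ov G)$ is the largest value of $\lambda_1(M)$, where $M$ is the Gram matrix of an orthonormal representation of $G$.
\item $\vartheta(G)$ is the smallest value of $\lambda_1(X)$, where $X$ is symmetric and $X_{uv}=1$ whenever $u=v$ or $uv\notin E(G)$.
\item If $G$ has an edge, then $\vartheta(\ov G)$ is the least $k$ for which $G$ has a strict vector $k$-colouring.
\end{enumerate}
\end{definition}

Here $\lambda_1$ denotes the largest eigenvalue. The three parameters satisfy
\[
\omega(G)\le \chv(G)\le\vartheta(\ov G)\le\chr(G)\le\chi(G).
\]
The parameter $\chv(G)$ equals $\vartheta'(\ov G)$, where $\vartheta'$ is the function of Schrijver \cite{Sch} and of McEliece, Rodemich and Rumsey \cite{MRR}. It extends Delsarte's linear programming bound for codes to arbitrary graphs. Similarly, $\chr(G)$ equals $\vartheta^+(\ov G)$, where $\vartheta^+$ is the function of Szegedy \cite{Sz}.

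Throughout, $\log$ is to base $2$, $J$ is the all-ones matrix, $\circ$ is the entrywise product, and the norm of a matrix is its operator norm.

\subsection{Strict and non-strict colourings}

Schrijver's 1979 paper already contains a graph, found by Best, for which $\vartheta'\neq\vartheta$. This raises the following problem.
\begin{quote}
What is the maximum $\gamma(n)$ of $\vartheta(\ov G)/\chv(G)$ over all graphs $G$ on $n$ vertices? What is the maximum $\gamma^+(n)$ of $\chr(G)/\vartheta(\ov G)$?
\end{quote}
The largest separations known to us come from distance graphs on the binary cube and go back to Samorodnitsky \cite{Sam}. They have size $n^{\delta}$ for a small constant $\delta>0$.\footnote{The accounts of \cite{Sam} and \cite{NT} are given from memory. No proof below depends on them.} In the other direction, Balla \cite{B} proved that
\begin{equation}\label{balla}
\vartheta(\ov G)^2\le n\,\chv(G),
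\end{equation}
and hence $\gamma(n)\le\sqrt n$. Our main result shows that the exponent $1/2$ is correct, and that it can be approached with $\chv(G)$ bounded.

\begin{theorem}\label{main}
There is a constant $C$ such that, for all integers $n\ge2$ and $k\ge3$, some graph $G$ on $n$ vertices has $\chv(G)\le k$,
\[
\vartheta(\ov G)\ge\frac{n^{1/2-11/\log k}}{Ck^3(\log n)^{3/2}}
\qquad\text{and}\qquad
\vartheta(G)\le Ck^3(\log n)^{3/2}\,n^{1/2+11/\log k}.
\]
\end{theorem}

Some loss in the exponent is unavoidable when $k$ is fixed, as the following strengthening of \eqref{balla} for small $k$ shows.

\begin{theorem}\label{upper}
If $k\ge2$ and $G$ is a graph on $n$ vertices with $\chv(G)\le k$, then
$\vartheta(\ov G)\le 7\sqrt k\; n^{1/2-1/(5\sqrt k)}$.
\end{theorem}

Together these theorems determine the exponents of both gaps.

\begin{corollary}\label{gap}
Both $\gamma(n)$ and $\gamma^+(n)$ are equal to $n^{1/2-o(1)}$. More precisely,
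\[
\frac{\sqrt n}{2^{O(\sqrt{\log n})}}\le\gamma(n)\le O\!\left(\frac{\sqrt n}{\log n}\right)
\qquad\text{and}\qquad
\frac{\sqrt n}{2^{O(\sqrt{\log n})}}\le\gamma^+(n)\le\sqrt n.
\]
\end{corollary}

Our approach comes from the work of Balla, Letzter and Sudakov \cite{BLS} on $H$-free graphs. They bound $\vartheta(\ov G)$ from above through traces of powers of the Gram matrix of an orthonormal representation, and they match these bounds using graphs with an optimal spectral gap. We follow the same plan, with vector colourability in place of a forbidden subgraph.

There is one obstacle. A regular graph of large degree with an optimal spectral gap has large vector chromatic number, and the same is true when the edges carry non-negative weights (see Lemma~\ref{hoffman}). The gap must therefore be produced by weights of both signs. We take a random set of points of the cube and join two of them when their inner product is sufficiently negative. Graphs of this kind were used by Feige, Langberg and Schechtman \cite{FLS} to separate $\chv$ from $\chi$. We choose the weights by polynomial interpolation so that all non-trivial eigenvalues of small multiplicity vanish. The trace of the square then forces the remaining ones to be small.

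\subsection{Unions of two graphs}

Let $G_1$ and $G_2$ be graphs on the same vertex set. The chromatic number of $G_1\cup G_2$ is at most the product of their chromatic numbers, and the same holds for $\vartheta$ of the complement \cite{L}. Schrijver's function is not multiplicative \cite{CMR}, and so one may ask the following.
\begin{quote}
What is the supremum $u(k)$ of $\chv(G_1\cup G_2)$ over all pairs of vector $k$-colourable graphs? Is it bounded by a polynomial in $k$?
\end{quote}
Families of vectors in which every pair is negatively correlated in one of several embeddings also appear in the work of Balister et al.\ \cite{BBC} on multicolour Ramsey numbers. Narang and Tang \cite{NT} gave a quasi-polynomial upper bound, for unions of any number of graphs. We show that no polynomial bound holds, even for two graphs.

\begin{theorem}\label{union}
We have $u(k)=k^{\Theta(\log k)}$. Moreover, there is a constant $c>0$ such that for every large $k$ some graph $F$ satisfies $\vartheta'(F)\le k$ and $\vartheta'(F\boxtimes F)\ge k^{c\log k}$, where $\boxtimes$ is the strong product.
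\end{theorem}

Only the lower bound is new. It combines the spectral method with a theorem of Sherstov \cite{She} on intersections of halfspaces. We include a short proof of the upper bound for completeness.

Theorems~\ref{main} and~\ref{upper} and Corollary~\ref{gap} are proved in Section~\ref{sec:theta}, and Theorem~\ref{union} in Section~\ref{sec:union}. We end with some open questions.

\section{The $\vartheta$-function of vector $k$-colourable graphs}\label{sec:theta}

We say that a matrix is \emph{supported on $G$} if its $uv$ entry is zero whenever $u$ and $v$ are distinct and non-adjacent. The next lemma is the standard weighted form of Hoffman's bound.

\begin{lemma}\label{hoffman}
Suppose that $G$ has a vector $k$-colouring. If $S$ is positive semidefinite, is supported on $G$ and has non-negative entries, then $\sum_{u,v}S_{uv}\le k\tr(S)$.
\end{lemma}

\begin{proof}
Let $N$ be the Gram matrix of the colouring. Since $S$ and $N$ are positive semidefinite,
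\[
0\le\sum_{u,v}S_{uv}N_{uv}\le\tr(S)-\frac1{k-1}\Big(\sum_{u,v}S_{uv}-\tr(S)\Big).\qedhere
\]
\end{proof}

We will repeatedly use Schur's theorem that entrywise products of positive semidefinite matrices are positive semidefinite. For a polynomial $p$, we write $p[N]$ for the matrix with entries $p(N_{uv})$.

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $M$ be the Gram matrix of an orthonormal representation of $G$ with $\lambda_1(M)=\vartheta(\ov G)$, and let $N$ be the Gram matrix of a vector $k$-colouring. Applying Lemma~\ref{hoffman} to $M\circ M$ gives
\[
\tr(M^2)\le kn.
\]

Put $j=\lfloor \ln n/(2\ln 8)\rfloor$ and $p(x)=T_j(1+2x+2/k)$, where $T_j$ is the Chebyshev polynomial of degree $j$. The roots of $T_j$ lie in $(-1,1)$, so the roots of $p$ are negative and its coefficients are non-negative. Hence $M\circ p[N]-p(0)M$ is positive semidefinite.

For every edge $uv$ we have $-1\le N_{uv}\le-1/k$, and so $|p(N_{uv})|\le1$. Thus $M\circ p[N]$ is the sum of $p(1)I$ and a matrix whose Frobenius norm is at most $\sqrt{\tr(M^2)}$. It follows that
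\[
p(0)\,\vartheta(\ov G)\le\lambda_1(M\circ p[N])\le p(1)+\sqrt{kn}.
\]

For $y\ge1$ we have $\frac12(y+\sqrt{y^2-1})^j\le T_j(y)\le(2y)^j$. Therefore $p(1)\le8^j\le\sqrt n$ and
\[
p(0)\ge\tfrac12\big(1+2/\sqrt k\big)^j\ge\tfrac12e^{j/\sqrt k}.
\]
Since $j\ge\frac15\ln n-1$ and $k\ge2$, we obtain
\[
\vartheta(\ov G)\le 2e^{1/\sqrt k}\big(1+\sqrt k\big)\,n^{1/2-1/(5\sqrt k)}\le7\sqrt k\;n^{1/2-1/(5\sqrt k)}.\qedhere
\]
\end{proof}

We now turn to the construction. Let $b\ge4$ be an even integer, let $t\ge1$ be an integer, and set
\[
D=b^2t,\qquad \Lambda=2^{21t}D.
\]
For $x\in\{\pm1\}^D$, write $|x|$ for the number of coordinates equal to $-1$. The set $\Omega$ of all $x$ with $|x|$ even is a group under coordinatewise multiplication, and $\langle x,y\rangle=D-2|xy|$. We give $\Omega$ the uniform probability measure. A function $h:\Omega\to\R$ defines a self-adjoint operator $H$ on $L^2(\Omega)$ by
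\[
(Hf)(x)=\E_y\,h(xy)f(y).
\]
The following lemma provides the weights. They live on pairs with negative inner product, yet as an operator they are very close to the constant function $1$.

\begin{lemma}\label{weights}
There is a function $W:\Omega\to\R$ with the following properties, where $h=W-1$ and $H$ is the operator defined by $h$.
\begin{enumerate}
\item $W(x)=0$ unless $|x|\ge D/2+bt$.
\item $|h(x)|\le\Lambda$ for all $x\in\Omega$.
\item $\|H\|\le\Lambda b^{-t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le a\le t$, let $w_a=D/2+b(t+a)$. These are even integers, and they are at most $D$ because $b\ge4$. Let $\ell_0,\dots,\ell_t$ be the Lagrange basis polynomials for the nodes $w_0,\dots,w_t$. Let $Z$ be a binomial random variable with parameters $D$ and $1/2$, and put $c_a=\E\,\ell_a(Z)$. Every polynomial $P$ of degree at most $t$ equals $\sum_aP(w_a)\ell_a$, and so
\begin{equation}\label{quad}
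\sum_{a=0}^tc_aP(w_a)=\E\,P(Z).
\end{equation}
Let $\pi_a=\binom D{w_a}/2^{D-1}$ be the measure of the set $\{x\in\Omega:|x|=w_a\}$. Define $W=c_a/\pi_a$ on this set, for each $a$, and $W=0$ elsewhere. The first property is then clear.

For the second property, write $Y=(Z-D/2)/b$. Then
\[
|\ell_a(Z)|=\prod_{\substack{0\le i\le t\\ i\ne a}}\frac{|Y-t-i|}{|a-i|}
\le\frac{(|Y|+2t)^t}{a!\,(t-a)!}\le\frac{(2t)^te^{|Y|/2}}{a!\,(t-a)!}.
\]
The variable $Y$ is a sum of $D$ independent terms $\pm1/(2b)$, so
\[
\E\,e^{|Y|/2}\le2\cosh\big(1/(4b)\big)^D\le2e^{t/32}.
\]
Using $t!\ge(t/e)^t$, we get
\[
\sum_a|c_a|\le 2e^{t/32}\,\frac{(2t)^t\,2^t}{t!}\le2\cdot12^t.
\]
Next, $\binom Dw\ge2^{D\eta(w/D)}/(D+1)$, where $\eta$ is the binary entropy function, and $\eta(1/2+\delta)\ge1-4\delta^2$. As $0<w_a/D-1/2\le2/b$, this gives
\[
\pi_a\ge\frac{2\cdot2^{-16D/b^2}}{D+1}\ge\frac{2^{-16t}}D.
\]
Hence $|h|\le2\cdot12^t\,2^{16t}D+1\le\Lambda$.

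It remains to bound $\|H\|$. The characters $x\mapsto\prod_{i\in S}x_i$, with $|S|\le D/2$, form a basis of eigenvectors of $H$. Two different sets give the same character of $\Omega$ only if they are complementary. If $|S|=j$, then the average of this character over all $x$ with $|x|=w$ is
\[
P_j(w)=\binom Dj^{-1}\sum_{i=0}^j(-1)^i\binom wi\binom{D-w}{j-i},
\]
which is a polynomial in $w$ of degree at most $j$. Its eigenvalue therefore depends only on $j$. Denoting it by $\mu_j$, we have
\[
\mu_0=\sum_ac_a-1,\qquad\mu_j=\sum_ac_aP_j(w_a)\quad\text{for }1\le j\le D/2.
\]
For $j\ge1$ we have $\E\,P_j(Z)=0$, since this is the average of a non-trivial character over the whole cube. So \eqref{quad} shows that $\mu_0=\mu_1=\dots=\mu_t=0$.

For $t<j\le D/2$, the multiplicity of $\mu_j$ is at least
\[
\frac12\binom Dj\ge\frac12\binom D{t+1}\ge\binom Dt\ge\Big(\frac Dt\Big)^t=b^{2t}.
\]
Consequently $b^{2t}\mu_j^2\le\tr(H^2)=\E_x\,h(x)^2\le\Lambda^2$, which is the third property.
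\end{proof}

The group $\Omega$ has far more than $b^{2t}$ elements, so the spectral gap is not yet optimal in terms of the number of vertices. We fix this by passing to a random sample. Estimates like the next one are well known; see Rudelson and Vershynin \cite{RV}. We derive it from the matrix Chernoff inequality \cite[Theorem 5.1.1]{T}, in the following form. If $X_1,\dots,X_n$ are independent random positive semidefinite $d\times d$ matrices, each of norm at most $L$, then
\begin{equation}\label{chernoff}
\E\Big\|\sum_iX_i\Big\|\le2\Big\|\sum_i\E X_i\Big\|+L\ln d.
\end{equation}

\begin{lemma}\label{sample}
Let $h$ be as in Lemma~\ref{weights} and let $n\le b^{2t}$. Then there are $x_1,\dots,x_n\in\Omega$ such that the matrix $B$ with $B_{ii}=0$ and $B_{ij}=h(x_ix_j)$ for $i\ne j$ satisfies $\|B\|\le8\Lambda\sqrt{Dn}$.
\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_n,y_1,\dots,y_n\in\Omega$ independently and uniformly, and let $B'$ be the $n\times n$ matrix with entries $h(x_iy_j)$. For $U\subseteq[n]$, let $B_U$ agree with $B$ on $U\times([n]\setminus U)$ and be zero elsewhere. As $B$ has zero diagonal, it is four times the average of $B_U$ over all $U$. For fixed $U$, the block of $B$ indexed by $U\times([n]\setminus U)$ has the same distribution as the corresponding block of $B'$. Hence $\E\|B\|\le4\,\E\|B'\|$.

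Fix $y_1,\dots,y_n$, and define $h_j\in L^2(\Omega)$ by $h_j(x)=h(xy_j)$. The rows $r_1,\dots,r_n$ of $B'$ are independent, and $\|r_i\|^2\le n\Lambda^2$. Moreover, $\E\,r_ir_i^{\intercal}$ is the Gram matrix $\Gamma$ of $h_1,\dots,h_n$. By \eqref{chernoff},
\[
\E_x\|B'\|^2=\E_x\Big\|\sum_ir_ir_i^{\intercal}\Big\|\le2n\|\Gamma\|+n\Lambda^2\ln n.
\]

Now $\|\Gamma\|$ equals the norm of the sum of the operators $f\mapsto\langle f,h_j\rangle h_j$ on $L^2(\Omega)$. As the $y_j$ vary, these operators are independent. Each has norm at most $\Lambda^2$ and expectation $H^2$. We have $n\|H\|^2\le\Lambda^2$ and $\ln|\Omega|\le D$, so a second use of \eqref{chernoff} gives $\E_y\|\Gamma\|\le(2+D)\Lambda^2$.

Finally, $\ln n\le2t\ln b\le D$ and $D\ge4$, so
\[
\E\|B'\|^2\le n\Lambda^2(4+2D+\ln n)\le4Dn\Lambda^2.
\]
Thus $\E\|B\|\le8\Lambda\sqrt{Dn}$, and some choice of the points attains this bound.
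\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $b=2(k-1)$ and $t=\lceil\log n/(2\log b)\rceil$, so that $n\le b^{2t}$. Let $x_1,\dots,x_n$ and $B$ be given by Lemma~\ref{sample}. Define $G$ on $[n]$ by joining $i$ and $j$ when $|x_ix_j|\ge D/2+bt$. On every edge,
\[
\frac{\langle x_i,x_j\rangle}D\le-\frac{2bt}D=-\frac1{k-1},
\]
so the vectors $x_i/\sqrt D$ form a vector $k$-colouring of $G$.

Let $A=B+J-I$. This matrix has zero diagonal and $A_{ij}=W(x_ix_j)$ for $i\ne j$, so it is supported on $G$. Put $\lambda=1+8\Lambda\sqrt{Dn}$, so that $\|B\|\le\lambda-1$.

The matrix $J-A=I-B$ has all its diagonal and non-edge entries equal to $1$. The second part of Definition~\ref{def} therefore gives $\vartheta(G)\le\lambda$.

Next, let $M=I+A/\lambda$. The matrix $\lambda M-J=(\lambda-1)I+B$ is positive semidefinite. Hence $M$ is positive semidefinite and $\lambda_1(M)\ge n/\lambda$. Since $M$ has unit diagonal and is supported on $G$, it is the Gram matrix of an orthonormal representation of $G$. Thus $\vartheta(\ov G)\ge n/\lambda$.

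To estimate $\lambda$, note that $k\le b\le2k$ and $t\le\log n$. This gives $D\le4k^2\log n$ and $2^{21t}\le2^{21}n^{11/\log k}$. We conclude that
\[
\lambda\le9\cdot2^{21t}D^{3/2}\sqrt n\le Ck^3(\log n)^{3/2}\,n^{1/2+11/\log k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gap}]
Let $n$ be large and apply Theorem~\ref{main} with $k=2^{\lceil\sqrt{\log n}\rceil}$. The resulting graph $G$ has
\[
\chv(G)\le k,\qquad \vartheta(\ov G)\ge\sqrt n\,2^{-O(\sqrt{\log n})},\qquad\vartheta(G)\le\sqrt n\,2^{O(\sqrt{\log n})}.
\]
This proves the lower bound on $\gamma(n)$.

For $\gamma^+(n)$ we use $\ov G$, together with Szegedy's inequality $\chv(G)\chr(\ov G)\ge n$, whose proof we recall. Let $R$ be the Gram matrix of a rigid vector $\rho$-colouring of $\ov G$. The matrix $(\rho-1)R+J$ satisfies the assumptions of Lemma~\ref{hoffman} for $G$. Its trace is $\rho n$, and its entries sum to at least $n^2$. Hence $\rho\ge n/k$, and
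\[
\gamma^+(n)\ge\frac{\chr(\ov G)}{\vartheta(G)}\ge\sqrt n\,2^{-O(\sqrt{\log n})}.
\]

For the upper bounds, let $G$ now be any graph on $n$ vertices with at least one edge. Write $k=\chv(G)\ge2$ and $s=\ln n/(5\sqrt k)$. By Theorem~\ref{upper},
\[
\frac{\vartheta(\ov G)}{\chv(G)}\le\frac{35\sqrt n}{\ln n}\,se^{-s}\le\frac{13\sqrt n}{\ln n}.
\]
Finally, let $N$ be the Gram matrix of a strict vector $\theta$-colouring of $G$, where $\theta=\vartheta(\ov G)$, and put $S=(\theta-1)N+J$. The matrix $S\circ S-J$ is positive semidefinite. It equals $\theta^2-1$ on the diagonal and $-1$ on the edges, and all its entries are at least $-1$. Dividing it by $\theta^2-1$ gives the Gram matrix of a rigid vector $\theta^2$-colouring. Therefore $\chr(G)/\theta\le\sqrt{\chr(G)}\le\sqrt n$.
\end{proof}

\section{The vector chromatic number of a union}\label{sec:union}

For the lower bound we need the following result of Sherstov \cite{She}, which says that the conjunction of two majority functions has logarithmic threshold degree.

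\begin{theorem}[Sherstov]\label{sherstov}
There is a constant $c_0>0$ such that the following holds for every odd $r\ge3$. Suppose that a real polynomial $P(x,y)$ on $\{\pm1\}^r\times\{\pm1\}^r$ is positive when $\sum_ix_i>0$ and $\sum_iy_i>0$, and is negative otherwise. Then $P$ has degree at least $c_0\log r$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{union}]
We start with the lower bound. Let $r$ be the largest odd integer with $2r^2+1\le k$, and let $d$ be the largest integer smaller than $c_0\log r$. Put $\varepsilon=r^{-(d+1)}$, and let
\[
X=\{i/r^2: i\text{ odd},\ |i|\le r\},\qquad Q=\{(\sigma,\tau)\in X^2:\sigma>0,\ \tau>0\}.
\]
By Theorem~\ref{sherstov}, no polynomial in two variables of degree at most $d$ is positive on $Q$ and negative on $X^2\setminus Q$. By the separating hyperplane theorem, there are probability distributions on $Q$ and on $X^2\setminus Q$ whose moments of total degree at most $d$ agree.

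Let $(\sigma,\tau)$ have the second of these distributions. Its moments of total degree at most $d$ are positive, and $|\sigma|,|\tau|\le1/r$. Hence
\begin{equation}\label{moments}
\min(\sigma,\tau)\le-1/r^2\ \text{ always},\qquad\E\,\sigma^i\tau^j\ge-\varepsilon\ \text{ for all }i,j\ge0.
\end{equation}

Fix an integer $m\ge4r^4/\varepsilon$. Let $G_0$ be the graph on $\{\pm1\}^m$ in which $x$ and $y$ are adjacent when $\langle x,y\rangle/m\le-1/(2r^2)$. Then $\chv(G_0)\le k$. Define graphs $G_1$ and $G_2$ on $V=\{\pm1\}^m\times\{\pm1\}^m$ by joining two pairs in $G_i$ when their $i$th components are adjacent in $G_0$. Both graphs are vector $k$-colourable. Their union is the complement of $F\boxtimes F$, where $F=\ov{G_0}$.

For $|\rho|\le1$, let $K_\rho$ be the symmetric stochastic matrix indexed by $\{\pm1\}^m$ with entries $\prod_{i=1}^m(1+\rho x_iy_i)/2$. Its eigenvectors are the characters, and a character of degree $i$ has eigenvalue $\rho^i$. By \eqref{moments}, every eigenvalue of the symmetric stochastic matrix $A=\E\,K_\sigma\otimes K_\tau$ is at least $-\varepsilon$.

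If $\rho\le-1/r^2$, then Chebyshev's inequality shows that each row of $K_\rho$ has total weight at most $4r^4/m\le\varepsilon$ outside the edges of $G_0$. Let $A'$ be obtained from $A$ by keeping only the entries on edges of $G_1\cup G_2$. By \eqref{moments}, the non-negative symmetric matrix $A-A'$ has row sums at most $\varepsilon$, so $\|A-A'\|\le\varepsilon$.

It follows that $S=A'+2\varepsilon I$ is positive semidefinite. It is non-negative and supported on $G_1\cup G_2$. Its trace is $2\varepsilon|V|$, and its entries sum to at least $|V|$. Lemma~\ref{hoffman} now gives
\[
\vartheta'(F\boxtimes F)=\chv(G_1\cup G_2)\ge\frac1{2\varepsilon}\ge\frac12\,r^{c_0\log r}=k^{\Omega(\log k)}.
\]

The upper bound uses Newman's polynomials, in the way that Beigel, Reingold and Spielman \cite{BRS} used them for intersections of threshold functions. Let $k\ge2$ and $\ell=\lceil\log k\rceil$, and define
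\[
p(x)=\prod_{i=0}^{\ell}(1+2^ix)^2,\qquad q(x)=\frac{p(x)+p(-x)}2,\qquad f(x,y)=p(x)p(y)-q(x)q(y).
\]
All three polynomials have non-negative coefficients. For every real $x$ we have $q(x)\ge1$ and $0\le p(x)\le2q(x)$.

If $-1\le x\le-1/k$, then $1/2\le2^i|x|\le1$ for some $0\le i\le\ell$. Comparing the two products factor by factor gives $p(x)\le p(-x)/9\le2q(x)/9$. So if at least one of $x$ and $y$ lies in $[-1,-1/k]$, then
\[
f(x,y)\le-\tfrac59\,q(x)q(y)\le-\tfrac12.
\]

Let $N$ and $N'$ be the Gram matrices of vector $k$-colourings of two graphs $G_1$ and $G_2$ on the same vertex set. The matrix with entries $f(N_{uv},N'_{uv})$ is positive semidefinite. It equals $f(1,1)$ on the diagonal and is at most $-1/2$ on every edge of $G_1\cup G_2$. Therefore
\[
\chv(G_1\cup G_2)\le1+2f(1,1)\le1+2^{2(\ell+1)(\ell+2)+1}=k^{O(\log k)}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

Corollary~\ref{gap} determines the exponents of $\gamma(n)$ and $\gamma^+(n)$, but not the lower-order terms. For fixed $k$, let $\beta(k)$ be the supremum of those $\beta$ for which there are arbitrarily large graphs with $\chv(G)\le k$ and $\vartheta(\ov G)\ge|V(G)|^{\beta}$. Theorems~\ref{main} and~\ref{upper} show that, for integers $k\ge3$,
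\[
\frac1{5\sqrt k}\le\frac12-\beta(k)\le\frac{11}{\log k}.
\]
We do not know which of these bounds is closer to the truth. A related question is whether $\gamma(n)$ is within a polylogarithmic factor of $\sqrt n$.

We also do not know how large $\chr(G)/\chv(G)$ can be. By Szegedy's inequality, a ratio of $n^{1-o(1)}$ would follow from a graph such that both $\chv(G)$ and $\chv(\ov G)$ are $n^{o(1)}$. Such a graph would have no clique or independent set of size larger than $n^{o(1)}$, and a semidefinite program would certify this. The Lov\'asz function cannot give such a certificate, since $\vartheta(G)\vartheta(\ov G)\ge n$. The upper bound in Theorem~\ref{union} implies only that $\max\{\chv(G),\chv(\ov G)\}\ge2^{\Omega(\sqrt{\log n})}$. The lower bound in that theorem shows that an improvement must use the fact that $G\cup\ov G$ is complete.

\end{document}
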